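\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand\eps{\varepsilon}
\newcommand\CC{\mathbb C}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Kolmogorov widths of the class $W^1_1$\\ and of the skew octahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the power of the logarithm in the uniform-norm widths of the skew
octahedron $Q^N$, the discrete counterpart of the class $W^1_1$:
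$$
d_n(Q^N,\ell_\infty^N)=n^{-1/2}(\log N)^{3/2+o(1)},
$$
provided that $n$ grows faster than any power of $\log N$ and
$\log n=(\log N)^{o(1)}$. Equivalently, in the corresponding range of $\eps$ the
$\eps$-rank of the $N\times N$ triangular matrix is
$\eps^{-2}(\log N)^{3+o(1)}$ (the case of fixed $\eps$ is not settled here).
It follows that the best constant in the inequality
$d_n(W^1_1,L_q)\le C_qn^{-1/2}\log n$ is $q^{3/2+o(1)}$.
\end{abstract}

\section{Introduction}

For a subset $K$ of a normed space $X$, the Kolmogorov width
$$
d_n(K,X):=\inf_{\dim V\le n}\ \sup_{f\in K}\ \inf_{g\in V}\|f-g\|_X
$$
measures how well $K$ can be approximated by a linear subspace $V\subset X$.
Let $W^1_1$ be the class of absolutely continuous functions on $[0,1]$ with
$\|f\|_{L_1}+\|f'\|_{L_1}\le1$. Its widths in $L_q$, $2<q<\infty$, were the last
unknown case among the univariate Sobolev classes of integer smoothness.
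The estimates of E.D.~Kulanin~\cite{Kul} and of B.S.~Kashin, Yu.V.~Malykhin and
K.S.~Ryutin~\cite{KMR} left the power of $\log n$ undetermined.
Malykhin found this power first for the neighbouring Besov classes
$B^1_{1,\theta}$, by means of products of octahedra~\cite{Mal21}, and then for
$W^1_1$ itself~\cite{Mal25}:
\begin{equation}\label{known}
c_qn^{-1/2}\log n\le d_n(W^1_1,L_q)\le C_qn^{-1/2}\log n,\qquad n\ge2.
\end{equation}

What remains is the passage to the uniform norm. The class $W^1_1$ is not
precompact in $L_\infty$, so $C_q\to\infty$ as $q\to\infty$. The proof
in~\cite{Mal25} adds up about $q\log n$ dyadic levels, which accounts for one
power of $q$. We show that the true exponent is $3/2$. Below $c,C$ denote
positive absolute constants, and logarithms are natural.

\begin{theorem}\label{th_W}
For all $q\ge2$ and $n\ge2$ we have
$d_n(W^1_1,L_q)\le Cq^{3/2}n^{-1/2}\log n$.
For every $\delta>0$ there is $\alpha>0$ such that, for all sufficiently large $q$,
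$$
d_n(W^1_1,L_q)\ge \frac{q^{3/2-\delta}}{n^{1/2}\log^{5/2}n},
\qquad q^\alpha\le n\le\exp(q^{1/3}).
$$
In particular, the smallest possible $C_q$ in~\eqref{known} is $q^{3/2+o(1)}$.
\end{theorem}

The lower bound comes from a finite-dimensional theorem, which is our main
result. Let $T_N$ be the triangular (``greater-than'') matrix: $T_N(x,y)=1$ for
$1\le y\le x\le N$, and $T_N(x,y)=0$ otherwise. The \emph{skew octahedron} $Q^N$
is the absolutely convex hull of its rows. Thus
$$
d_n(Q^N,\ell_\infty^N)=\min_{\rank A\le n}\ \max_{x,y}|T_N(x,y)-A(x,y)|,
$$
and the least $n$ for which this width is at most $\eps$ is the
\emph{approximate rank} $\rank_\eps T_N$. These quantities were studied by
N.~Alon, T.~Lee, A.~Shraibman and S.~Vempala~\cite{ALSV} and in~\cite{KMR}.
For fixed $\eps<1/2$ the approximate rank lies between $\log^2N$ and $\log^3N$
in order. The upper bound is obtained by a random projection (see~\cite{LS}),
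which for all $\eps$ gives
\begin{equation}\label{JL}
\rank_\eps T_N\le C\eps^{-2}\log^3N .
\end{equation}
We are not aware of a published lower bound in which the power of $\log N$
exceeds $2$. We prove that the exponent $3$ in~\eqref{JL} cannot be lowered.

\begin{theorem}\label{th_Q}
For every $\delta>0$ there is $\alpha>0$ such that, for all sufficiently large
$N$ and for $\log^\alpha N\le n\le\exp(\log^{1/3}N)$,
$$
\frac{\log^{3/2-\delta}N}{n^{1/2}\log^{5/2}n}\le d_n(Q^N,\ell_\infty^N)
\le C\,\frac{\log^{3/2}N}{n^{1/2}}.
$$
\end{theorem}

Taking $n=\lfloor\eps^{-2}\log^{3-3\delta}N\rfloor$ and using~\eqref{JL}, we
obtain the following.

\begin{corollary}
Let $N\to\infty$, $\log(1/\eps)/\log\log N\to\infty$ and
$\log(1/\eps)=(\log N)^{o(1)}$. Then
$$
\rank_\eps T_N=\eps^{-2}(\log N)^{3+o(1)}.
$$
\end{corollary}

The smallness of $\eps$ is used in an essential way, and we do not determine the
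order of $\rank_{1/3}T_N$.

Let us explain where the exponent $3/2=1+1/2$ comes from. One factor $\log N$ is
the number of scales in $T_N$. The factor $\log^{1/2}N$ is present already for
the ordinary octahedron, i.e., for the identity matrix. There it is obtained by
counting polynomials (see Alon~\cite{Alon}): in $n$ variables, passing from
degree $k$ to degree $k+1$ multiplies the dimension by about $n/k$, rather than
$n$. The difficulty is to gain both factors at once, since the approximation on
a fine scale may depend on all the coarser scales in an arbitrary way.

We encode the spaces of polynomials in a single positive matrix $\rho$, and act
on the separate scales by positive maps adapted to $\rho$. These maps (modular
rotations and Petz recovery maps) and the entropy inequalities that we need are
standard in quantum information theory, see~\cite{OP}. We also borrow
L.A.~Harris's form of the Schwarz lemma~\cite{Harris}, and the idea of combining
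a crude bound on the tail of a power series with Bernstein's inequality, as in
G.~Pisier's estimate of the $K$-convexity constant~\cite[Chapter~2]{Pisier}.
Lemma~\ref{lem_prefix} uses the Rademacher--Menshov decomposition; it is close in
spirit to the degree bound for ordered search of M.~Bun and
N.~Voronova~\cite{BV}.

\section{Proofs}

Most of this section is devoted to Theorem~\ref{th_Q}; Theorem~\ref{th_W} is
deduced at the end. For matrices, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$
are the operator, Hilbert--Schmidt and trace norms. We first collect some known
facts.

The norm $\gamma_2(A)$ of a real matrix is the least $\gamma$ such that
$A(x,y)=\langle u(x),v(y)\rangle$ for some Euclidean vectors with
$|u(x)|^2\le\gamma$, $|v(y)|^2\le\gamma$. The vectors may be taken in dimension
$\rank A$. By duality (see~\cite{LSS}),
\begin{equation}\label{dual}
\gamma_2(A)=\max\{\|D'AD''\|_1\colon D',D''\text{ diagonal},\
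\|D'\|_2=\|D''\|_2=1\}.
\end{equation}
Sorting the pairs $y<x$ by the first binary digit in which $x-1$ and $y-1$
differ, we write $T_{2^m}$ as the identity plus $m$ matrices of $\gamma_2$-norm
one. So $\gamma_2(T_{2^m})\le m+1$.

A \emph{state} is a positive semidefinite matrix $\sigma$ of trace one. Its
entropy is $S(\sigma)=-\tr\sigma\log\sigma$. For convex combinations of states,
\begin{equation}\label{mixing}
\sum p_jS(\sigma_j)\le S\Bigl(\sum p_j\sigma_j\Bigr)
\le\sum p_j\bigl(S(\sigma_j)-\log p_j\bigr),
\end{equation}
and any two states satisfy Pinsker's inequality
\begin{equation}\label{pinsker}
\|\sigma-\sigma'\|_1^2\le2\tr\sigma(\log\sigma-\log\sigma');
\end{equation}
see~\cite{OP}. A linear map $\Phi$ between matrix algebras is \emph{positive} if
it preserves positive semidefiniteness, and \emph{unital} if $\Phi1=1$. Such a
map satisfies Kadison's inequality $(\Phi X)^2\le\Phi(X^2)$ for $X=X^*$.

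\begin{theoremA}[{\cite[Lemma~1]{CLM}}]
Let $Y$ be a real matrix with $D$ columns, and let $\tau>0$. There is a diagonal
matrix $w$ with diagonal entries in $[0,1]$, at most $D/\tau$ of them different
from $1$, such that all diagonal entries of the orthogonal projector onto the
column space of $wY$ are at most $\tau$.
\end{theoremA}

\begin{proof}[Proof of Theorem~\ref{th_Q}]
\textbf{Upper bound.} This is the known estimate~\eqref{JL}. Take a
factorization of $T_N$ with $\gamma\le C\log N$ and independent standard Gaussian
vectors $g_1,\dots,g_n$. For $n\ge\log N$, Bernstein's inequality and the union
bound show that, with positive probability, all entries of the matrix
$n^{-1}\sum_l\langle u(x),g_l\rangle\langle v(y),g_l\rangle$ are within
$C\gamma(n^{-1}\log N)^{1/2}$ of those of $T_N$.

\medskip
\textbf{Reduction to a tree.} We turn to the lower bound. We may assume that
$\delta<1/2$ and $\alpha\ge12$. Let $L=2^h$ be the largest power of two with
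$16^L\le N$; then $c\log N\le L\le\log N$. Identify $\{1,\dots,16^L\}$ with the
lexicographically ordered set of words
$$
\Sigma=\{1,2,3,4\}^{2L}.
$$
For $0\le t\le L$, a \emph{cell of level $t$} is the set of all words with a
given prefix of length $L+t$. The $4^L$ cells of level $0$ are called
\emph{blocks}, and the cells of level $L$ are single points. A cell $I$ of level
$t-1$ has four children $I_1<I_2<I_3<I_4$ of level $t$.

Put $G(x,y)=1$ if $x$ and $y$ lie in the same block and $y\le x$, and $G(x,y)=0$
otherwise. Each row of $G$ is a row of $T_{16^L}$ or a difference of two such
rows. Hence there is a real matrix $A$ with
$$
\rank A\le n,\qquad \max_{x,y}|A(x,y)-G(x,y)|\le
\eps:=\max\bigl(2d_n(Q^N,\ell_\infty^N),\,n^{-1/2}\bigr).
$$
It suffices to prove that
\begin{equation}\label{goal}
\eps\ge cn^{-1/2}L^{3/2-\delta/2}\log^{-5/2}n,
\end{equation}
because in our range of $n$ the right side is larger than $n^{-1/2}$. So we may
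assume that $\eps\sqrt n\le L^{3/2}$.

The matrix $D'AD''$ in~\eqref{dual} has rank at most $n$, so its trace norm
equals $\tr(WD'AD'')$ for some $W$ with $\|W\|\le1$, $\|W\|_2\le\sqrt n$.
Splitting $A=G+(A-G)$ and using $\gamma_2(G)=\gamma_2(T_{4^L})$, we get
$\gamma_2(A)\le2L+1+\eps\sqrt n\le L^2$. Fix real functions $u_l,v_l$ on
$\Sigma$ such that
\begin{equation}\label{factor}
A(x,y)=\sum_{l=1}^nu_l(x)v_l(y),\qquad
\sum_lu_l^2\le L^2,\quad\sum_lv_l^2\le L^2 .
\end{equation}

Let $c_0\le1/40$ be a small absolute constant, to be chosen in
Lemma~\ref{lem_level}. Put
$$
k=\lfloor c_0L/\log n\rfloor,\qquad\lambda=n/k,\qquad\Omega=\log\lambda,\qquad
R=3\eps\sqrt\lambda .
$$
Our aim is to show that $R$ is almost as large as $L$. For large $N$ we have
\begin{equation}\label{param}
k\ge\log n,\quad \lambda\ge\sqrt n\ge L^6,\quad
\frac{\alpha h}3\le\Omega\le\log n,\quad \frac1L\le R\le3L^{3/2}.
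\end{equation}

From now on all matrices act on $\CC^\Sigma$, and functions on $\Sigma$ are
identified with diagonal matrices. We write $P_I$ for the indicator of a set $I$
and $e_x=P_{\{x\}}$. For a partition $\cP$ of $\Sigma$, let $\cM_\cP$ be the
algebra of matrices that are block-diagonal with respect to $\cP$, and let
$E_\cP X=\sum_{I\in\cP}P_IXP_I$. For a state $\rho$ we put $\rho_\cP=E_\cP\rho$.
Then $\tr\rho X=\tr\rho_\cP X$ for $X\in\cM_\cP$. When $\cP$ is the partition
into cells of level $t$, we write $\cM_t$, $E_t$, $\rho_t$. Thus
$\cM_L\subset\dots\subset\cM_0$, and $\cM_L$ consists of the diagonal matrices.

\medskip
\textbf{Counting polynomials.}

\begin{lemma}\label{lem_state}
There is a positive definite state $\rho$ with the following properties.
\begin{itemize}
\item[(i)] For every positive unital map $\Phi\colon\cM_L\to\cM_0$,
$$
\Bigl|\sum_l\tr(\rho\,v_l\,\Phi u_l)\Bigr|\le R.
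$$
\item[(ii)] $\sum_l\|\rho_t^{-s}v_l\rho_t^{1/2+s}\|_2^2\le\lambda L^2$ for
$0\le t\le L$ and $0\le s\le1/2$.
\item[(iii)] $S(\rho_L)-S(\rho_0)\ge(\log4-50c_0)L$.
\end{itemize}
\end{lemma}

\begin{proof}
There are $D=\binom{n+20k}{n}\le e^{40c_0L}$ monomials in $v_1,\dots,v_n$ of
degree at most $20k$. Apply Theorem~A to the matrix with these columns and to
$\tau=2D\cdot16^{-L}$. The resulting function $w$ equals $1$ on at least half of
$\Sigma$. Put
$$
V_m=\{w\cdot f(v_1,\dots,v_n)\colon f\text{ a polynomial},\ \deg f\le m\}
\subset\CC^\Sigma
$$
for $0\le m<16^L$, and $V_m=\CC^\Sigma$ for $m\ge16^L$. Let $\Pi_m$ be the
orthogonal projector onto $V_m$, and let $D_m=\dim V_m$. Then
$v_lV_m\subset V_{m+1}$ and $1\le D_m\le\binom{n+m}{n}$ for all $m$. For
$m\le20k$ all diagonal entries of $\Pi_m$ are at most $\tau$. Define
$$
Z=\sum_{m\ge0}\lambda^{-m}D_m,\qquad p_m=\frac{\lambda^{-m}D_m}{Z},\qquad
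\rho=\frac1Z\sum_{m\ge0}\lambda^{-m}\Pi_m=\sum_{m\ge0}p_m\frac{\Pi_m}{D_m}.
$$
We have $\sum_m(2/\lambda)^mD_m\le(1-2/\lambda)^{-n-1}\le e^{3k}$. Hence
$1\le Z\le e^{3k}$ and $\sum2^mp_m\le e^{3k}$. It follows that
\begin{equation}\label{tail}
\sum_mmp_m\le5k,\qquad\sum_{m>20k}p_m\le e^{-k}\le1/n .
\end{equation}

(i) Since $\Pi_mv_l=\Pi_mv_l\Pi_{m+1}$, we have
\begin{equation}\label{Jm}
\sum_l\tr(\Pi_mv_l\,\Phi u_l)
=\sum_{x,y}A(x,y)\,\bigl(\Pi_{m+1}(\Phi e_x)\Pi_m\bigr)(y,y).
\end{equation}
The numbers $\mu_m(x,y)=(\Pi_m(\Phi e_x)\Pi_m)(y,y)$ are nonnegative, and their
sum is $D_m$. As $\Phi e_x\ge0$, the last factor in~\eqref{Jm} is at most
$(\mu_m(x,y)\mu_{m+1}(x,y))^{1/2}$ in modulus. Let $\beta_m\le1$ be the maximum
of $\|\Pi_mP_B\Pi_m\|$ over the blocks $B$. Then
$$
\sum_B\sum_{x,y\in B}\mu_m(x,y)=\sum_B\tr\bigl((\Phi P_B)\,\Pi_mP_B\Pi_m\bigr)
\le\beta_m\sum_B\tr\bigl((\Phi P_B)\,\Pi_m\bigr)=\beta_mD_m .
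$$
We have $|A|\le\eps+G$, and $G(x,y)=0$ unless $x,y$ lie in one block. By the
Cauchy--Schwarz inequality, the modulus of~\eqref{Jm} is at most
$(\eps+\sqrt{\beta_m})\sqrt{D_mD_{m+1}}$. For $m\le20k$ we have
$\beta_m\le\max_B\tr P_B\Pi_m\le4^L\tau\le1/n$, so $\sum p_m\beta_m\le2/n$
by~\eqref{tail}. Therefore the left side of (i) is at most
$$
\sqrt\lambda\sum_m(\eps+\sqrt{\beta_m})\sqrt{p_mp_{m+1}}
\le\sqrt\lambda\,(\eps+\sqrt{2/n})\le R .
$$

(ii) Let $\mathbf v\colon\CC^\Sigma\to\CC^\Sigma\otimes\CC^n$ be the operator
$f\mapsto(v_lf)_{l=1}^n$. It has norm at most $L$ and maps $V_m$ into
$V_{m+1}\otimes\CC^n$. Hence $\mathbf v\Pi_m\mathbf v^*\le L^2\,\Pi_{m+1}\otimes1$,
and summation gives $\mathbf v\rho\mathbf v^*\le\lambda L^2\rho\otimes1$. The
functions $v_l$ commute with all $P_I$, so the same inequality holds for
$\rho_t$. It means that
$\|(\rho_t^{-1/2}\otimes1)\mathbf v\rho_t^{1/2}\|^2\le\lambda L^2$. Since
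$\|\rho_t^{1/2}\|_2=1$, this proves (ii) for $s=1/2$. For $s=0$ it follows
from~\eqref{factor}. Finally, the sum in (ii) is a convex function of $s$, as one
sees in an eigenbasis of $\rho_t$.

(iii) By~\eqref{mixing} and~\eqref{tail},
$$
S(\rho)\le\sum_mp_m\log(Z\lambda^m)\le3k+5k\log n\le8c_0L .
$$
The state $\rho_0$ is the average of $4^L$ conjugates of $\rho$ by diagonal
unitary matrices (label the blocks by the elements of a cyclic group and use its
characters). So $S(\rho_0)\le L\log4+8c_0L$. On the other hand,
$S(E_L\Pi_m/D_m)\ge\log(1/\tau)$ for $m\le20k$. Hence, for large $N$,
$$
S(\rho_L)\ge(1-1/n)\log(1/\tau)\ge2L\log4-42c_0L.\qedhere
$$
\end{proof}

\textbf{Maps adapted to $\rho$.} We make $\cM_\cP$ a Hilbert space by putting
$$
\langle X,Y\rangle_\cP=\tr(\rho_\cP^{1/2}Y^*\rho_\cP^{1/2}X),\qquad
|X|_\cP=\|\rho_\cP^{1/4}X\rho_\cP^{1/4}\|_2 .
$$
For $\cM_t$ we write $\langle\cdot,\cdot\rangle_t$ and $|\cdot|_t$. If a
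partition $\cQ$ is coarser than $\cP$, then the map
\begin{equation}\label{theta}
\cM_\cP\to\cM_\cQ,\qquad
X\mapsto\rho_\cQ^z\rho_\cP^{-z}X\rho_\cP^z\rho_\cQ^{-z},
\end{equation}
is a contraction for $|\re z|\le1/4$. Indeed, let
$Y=\rho_\cP^{-z}X\rho_\cP^z\in\cM_\cP$. For $\re z=1/4$ the norm of the image of
$X$ is $\|\rho_\cQ^{1/2}Y\|_2=\|\rho_\cP^{1/2}Y\|_2=|X|_\cP$. For $\re z=-1/4$
it is $\|Y\rho_\cQ^{1/2}\|_2=\|Y\rho_\cP^{1/2}\|_2=|X|_\cP$. It remains to apply
the maximum principle in the strip. In particular ($z=0$), the inclusion
$\cM_\cP\subset\cM_\cQ$ is a contraction.

For $1\le t\le L$ let $\Theta_t(z)\colon\cM_t\to\cM_{t-1}$ be the
map~\eqref{theta}, and let $\Theta_0(z)X=\rho_0^{-z}X\rho_0^z$. For purely
imaginary $z$ these maps are positive and unital. Moreover,
\begin{equation}\label{telescope}
\Theta_0(z)\Theta_1(z)\cdots\Theta_t(z)X=\rho_t^{-z}X\rho_t^z,\qquad X\in\cM_t .
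\end{equation}

Fix $t\ge1$ and distinct $a,b\in\{1,2,3,4\}$. Let $\cQ=\cQ_{ab}$ be the partition
obtained from the cells of level $t$ by merging $I_a$ with $I_b$ in every cell
$I$ of level $t-1$. Define $\cR_{ab}\colon\cM_t\to\cM_t$ by
$$
\cR_{ab}X=\rho_t^{-1/2}E_t(\rho_\cQ^{1/2}X\rho_\cQ^{1/2})\rho_t^{-1/2}.
$$
This map is positive and unital. It fixes the matrices supported on the children
that were not merged, and it acts separately on each $I_a\cup I_b$. Also
$\langle\cR_{ab}X,Y\rangle_t=\langle X,Y\rangle_\cQ$, that is,
$\cR_{ab}=\iota^*\iota$ for the inclusion $\iota\colon\cM_t\to\cM_\cQ$. Hence
$\cR_{ab}$ is self-adjoint on the Hilbert space $\cM_t$, $0\le\cR_{ab}\le1$, and
\begin{equation}\label{defect}
|\cR_{ab}X|_t\le|X|_\cQ,\qquad
\langle(1-\cR_{ab})X,X\rangle_t\le|X|_t^2-|X|_{t-1}^2 .
\end{equation}
To detect the triangular structure at level $t$ we use the map
\begin{equation}\label{Lt}
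\cL_t=(\cR_{13}-1)\cR_{23}(\cR_{24}-1)=\sum_U\pm U_t=\sum_U\pm(U_t-1).
\end{equation}
Here $U_t$ runs over $\cR_{13}\cR_{23}\cR_{24}$ and $\cR_{23}$ with the sign $+$,
and over $\cR_{13}\cR_{23}$ and $\cR_{23}\cR_{24}$ with the sign $-$. All four
maps $U_t$ are positive and unital.

\begin{lemma}\label{lem_contr}
Let $z,\xi$ be complex numbers with $|z|,|\xi|\le\kappa:=1/40$. Then
$\Theta_t(z)(1+\xi(U_t-1))$ is a contraction from $\cM_t$ to $\cM_{t-1}$.
\end{lemma}

\begin{proof}
If $f$ is analytic in the unit disc and $|f|\le1$, then for $|\zeta|\le1/5$ the
Schwarz--Pick lemma gives
$$
|f(\zeta)-f(0)|\le\frac{|\zeta|}{1-|\zeta|}(1-|f(0)|^2)\le\frac{1-|f(0)|}2,
$$
so $|2f(\zeta)-f(0)|\le1$. Applying this to linear functionals of
$\Theta_t(\zeta/4)$, we see that $T=\Theta_t(z)$ is the half-sum of the inclusion
$\Theta_t(0)$ and a contraction. Hence the quadratic form
$B(X)=\langle(1-T^*T)X,X\rangle_t$ satisfies
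$$
|X|_t^2-|X|_{t-1}^2\le2B(X).
$$
The operator $W=U_t-1$ is a sum of at most seven nonempty products of operators
$\cR_{ab}-1$. Each product can be written as
$(1-\cR_{ab})^{1/2}W'(1-\cR_{a'b'})^{1/2}$ with a contraction $W'$.
So~\eqref{defect} gives
$$
|\langle WX,Y\rangle_t|\le14\,B(X)^{1/2}B(Y)^{1/2}.
$$
In particular, $|WX|_t\le14B(X)^{1/2}$. Since $B(T^*TX)\le B(X)$, we obtain
\begin{align*}
|T(1+\xi W)X|_{t-1}^2
&\le|TX|_{t-1}^2+2|\xi|\,|\langle WX,T^*TX\rangle_t|+|\xi|^2|WX|_t^2\\
&\le|X|_t^2-(1-28|\xi|-196|\xi|^2)B(X)\le|X|_t^2 .\qedhere
\end{align*}
\end{proof}

\textbf{The contribution of one level.} Consider the entire functions
$$
g_t(z)=\sum_l\tr(\rho_t^{1-z}v_l\,\rho_t^z\,\cL_tu_l),\qquad t=1,\dots,L.
$$

\begin{lemma}\label{lem_level}
If $c_0$ is small enough, there are numbers $b_1,\dots,b_L$ such that
$\sum_t|b_t|\ge L/64$ and
\begin{equation}\label{strip}
|\lambda^z(g_t(z)-b_t)|\le8L^2\qquad\text{for }|\re z|\le1/2 .
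\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. Below $I$ runs over the cells of level $t-1$, and
$P_a=\sum_IP_{I_a}$. The projectors $P_1,\dots,P_4$ commute with $\rho_t$ and are
pairwise orthogonal in $\cM_t$. Put
$$
b_t=-\langle\cL_tP_2,P_3\rangle_t .
$$
Clearly $|b_t|\le1$. By~\eqref{factor},
$$
g_t(z)=\sum_{x,y}A(x,y)K_z(x,y),\qquad
K_z(x,y)=\tr(\rho_t^{1-z}e_y\,\rho_t^z\,\cL_te_x).
$$
The outer factors in~\eqref{Lt} show that $K_z(x,y)=0$ unless
$x\in I_2\cup I_4$ and $y\in I_1\cup I_3$ for one and the same $I$. For such
pairs $G(x,y)=1$, except that $G(x,y)=0$ when $x\in I_2$, $y\in I_3$. The sum of
all $K_z(x,y)$ is zero, because $\cL_t1=0$. Therefore, for every $z$,
$$
\sum_{x,y}G(x,y)K_z(x,y)=-\tr(\rho_t^{1-z}P_3\,\rho_t^z\,\cL_tP_2)=b_t .
$$

Let $\re z=1/2$. For each $U$ the numbers
$\tr(\rho_t^{1-z}e_y\rho_t^z\,U_te_x)$ are nonnegative and sum to one. Hence
$\sum|K_z(x,y)|\le4$ and $|g_t(z)-b_t|\le4\eps$. So the left side
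of~\eqref{strip} is at most $4R/3\le4L^{3/2}$.

Let $\re z=-1/2$. Kadison's inequality and~\eqref{factor} give
$\sum_l\|(U_tu_l)\rho_t^{1/2}\|_2^2\le L^2$. By Lemma~\ref{lem_state}(ii),
$$
|g_t(z)|\le\sum_U\sum_l\|\rho_tv_l\rho_t^{-1/2}\|_2\,
\|(U_tu_l)\rho_t^{1/2}\|_2\le4L^2\sqrt\lambda .
$$
Thus~\eqref{strip} holds on both boundary lines. The function
$\lambda^z(g_t(z)-b_t)$ is a finite sum of exponentials with real exponents, so
it is bounded in the strip, and the maximum principle gives~\eqref{strip}.

It remains to estimate $b_t$. For $J\subset\Sigma$ put
$\theta_J=\rho^{1/2}P_J\rho^{1/2}$. This matrix has the same nonzero eigenvalues
as $P_J\rho P_J$, and $\theta_I=\sum_a\theta_{I_a}$. So for the states
$\sigma=\bigoplus_{I,a}\theta_{I_a}$ and $\sigma'=\bigoplus_{I,a}\theta_I/4$ we
have
$$
\tr\sigma(\log\sigma-\log\sigma')=\log4+S(\rho_{t-1})-S(\rho_t)=:\eta_t .
$$
By~\eqref{pinsker} and Lemma~\ref{lem_state}(iii),
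\begin{equation}\label{stable}
\sum_{I,a}\|\theta_{I_a}-\theta_I/4\|_1\le\sqrt{2\eta_t},\qquad
\sum_t\eta_t\le50c_0L .
\end{equation}
In particular, $|P_3|_t^2=\tr\rho P_3$ differs from $1/4$ by at most
$\sqrt{2\eta_t}$.

Let $H=P_a-P_b$, $J=I_a\cup I_b$ and $\varrho_I=P_J\rho P_J$. By the polar
decomposition, $P_J\rho^{1/2}=\varrho_I^{1/2}W$ with a unitary $W$. Hence
$\theta_{I_a}-\theta_{I_b}=W^*\varrho_I^{1/2}H\varrho_I^{1/2}W$. Now~\eqref{defect}
and~\eqref{stable} give
$$
|\cR_{ab}H|_t^2\le|H|_{\cQ_{ab}}^2
=\sum_I\tr(\varrho_I^{1/2}H\varrho_I^{1/2}H)
\le\sum_I\|\theta_{I_a}-\theta_{I_b}\|_1\le\sqrt{2\eta_t}.
$$
Since $\cR_{ab}$ fixes $P_a+P_b$, both $\cR_{ab}P_a$ and $\cR_{ab}P_b$ lie within
distance $C\eta_t^{1/4}$ of $(P_a+P_b)/2$ in $\cM_t$. Consequently, with errors
of this size,
$$
\cR_{23}(\cR_{24}-1)P_2\approx\tfrac12P_4-\tfrac14(P_2+P_3),\qquad
(\cR_{13}-1)P_3\approx\tfrac12(P_1-P_3).
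$$
The scalar product of the left sides is $-b_t$, and that of the right sides is
$|P_3|_t^2/8$. So $|b_t+1/32|\le C\eta_t^{1/4}$ (for $\eta_t>1$ this is trivial).
By~\eqref{stable} and concavity,
$$
\sum_t|b_t|\ge L/32-CL(50c_0)^{1/4}\ge L/64
$$
if $c_0$ is small enough.
\end{proof}

\textbf{Summation over the levels.} We need two facts about analytic functions.

\begin{lemma}\label{lem_markov}
Let $f$ be an entire function with values in a complex normed space, and let
$\|f(s)\|\le\lambda$ for $|s|\le1$.
\begin{itemize}
\item[(a)] If $\|f\|\le1$ on $[0,1]$, then $\|f'(0)\|\le C\Omega^2$.
\item[(b)] If $\|f\|\le1$ on $[-1,1]$, then $\|f^{(r)}(0)\|\le2(C\Omega)^r$ for
$0\le r\le\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to consider scalar $f$. Its Taylor polynomial $p$ of degree
$d=\lceil\log_2\lambda\rceil$ satisfies $|f-p|\le\lambda2^{-d}\le1$ for
$|s|\le1/2$. In case (a) we have $|p|\le2$ on $[0,1/2]$, and Markov's inequality
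gives $|p'(0)|\le8d^2$. In case (b) we have $|p|\le2$ on $[-1/2,1/2]$. Bernstein's
bound for the growth of a polynomial gives, for complex $s$,
$$
|p(s)|\le2\bigl(2|s|+\sqrt{1+4|s|^2}\bigr)^d\le2e^{2d|s|}.
$$
For $r\ge1$, Cauchy's inequality on the circle $|s|=r/(2d)$ yields
$|p^{(r)}(0)|\le2(2ed)^r$.
\end{proof}

Let $\one_t\in\CC^{L+1}$ be the vector whose coordinates with indices
$0,\dots,t$ are equal to $1$, and the remaining ones to $0$.

\begin{lemma}\label{lem_prefix}
Let $f_1,\dots,f_L$ be homogeneous polynomials of degree $r$ in
$\mathbf z=(z_0,\dots,z_L)$. Suppose that $\sum_t|f_t(\mathbf z)|\le1$ for
$\mathbf z\in[-1,1]^{L+1}$. Then
$$
\sum_{t=1}^L|f_t(\one_t)|\le2^r\binom{h+r}{r}.
$$
\end{lemma}

\begin{proof}
The number $2^{-r}f_t(\mathbf z)$ is the $r$-th Fourier coefficient of the
function $\varphi\mapsto f_t(\re(e^{i\varphi}\mathbf z))$. Hence
$\sum_t|f_t(\mathbf z)|\le2^r$ for all complex $\mathbf z$ with $|z_s|\le1$.

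Write the numbers $0,\dots,L+1$ with $h+1$ binary digits, the most significant
first. Let $J_\nu(t)$ be the set of those $s\le t$ which first differ from $t+1$
in the $\nu$-th digit. It is empty unless the $\nu$-th digit of $t+1$ is $1$.
These sets partition $\{0,\dots,t\}$. Substitute into $f_t$ the vector equal to
$\zeta_\nu$ on $J_\nu(t)$ and to zero elsewhere, and expand the result as
$$
\sum_{\mathbf r}f_{t,\mathbf r}\,\zeta_1^{r_1}\cdots\zeta_{h+1}^{r_{h+1}},
\qquad r_1+\dots+r_{h+1}=r .
$$
Then $f_t(\one_t)=\sum_{\mathbf r}f_{t,\mathbf r}$, and there are
$\binom{h+r}r$ multi-indices $\mathbf r$. So it is enough to show that
$\sum_t|f_{t,\mathbf r}|\le2^r$ for each of them.

Fix $\mathbf r$ and call a position $\nu$ \emph{marked} if $r_\nu>0$. We have
$f_{t,\mathbf r}=0$ unless all marked digits of $t+1$ equal $1$. To each binary
word $\omega$ attach an independent random variable $\zeta_\omega$, uniform on
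the unit circle. Define a random vector $\mathbf z$ as follows. If all marked
digits of $s$ equal $1$, put $z_s=0$. Otherwise put $z_s=\zeta_\omega$, where
$\omega$ is the part of $s$ that precedes its first marked zero.

Suppose that all marked digits of $t+1$ equal $1$. Let $\nu$ be marked, and let
$\omega$ consist of the first $\nu-1$ digits of $t+1$. Then $\zeta_\omega$
occupies exactly the coordinates $J_\nu(t)$ of $\mathbf z$. Therefore
$f_{t,\mathbf r}$ is one of the Fourier coefficients of $f_t(\mathbf z)$, viewed
as a function of the variables $\zeta_\omega$. It follows that
$\sum_t|f_{t,\mathbf r}|\le\mathsf E\sum_t|f_t(\mathbf z)|\le2^r$.
\end{proof}

We now prove that
\begin{equation}\label{derivatives}
\sum_{t=1}^L|g_t^{(r)}(0)|\le C\Omega^2R\,(C\Omega)^r\binom{h+r}r,
\qquad0\le r\le\Omega .
\end{equation}
Fix one of the four products $U$ in~\eqref{Lt}, the same on all levels. For
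$\mathbf z\in\CC^{L+1}$ and $\boldsymbol\xi\in\CC^L$ put
$$
\Psi_t=\Theta_t(z_t)\bigl(1+\xi_t(U_t-1)\bigr),\qquad
\Phi=\Theta_0(z_0)\Psi_1\Psi_2\cdots\Psi_L,
$$
$$
F(\mathbf z,\boldsymbol\xi)=\sum_l\tr(\rho\,v_l\,\Phi u_l).
$$
If $\mathbf z$ is purely imaginary and $\boldsymbol\xi\in[0,1]^L$, then $\Phi$ is
positive and unital, so
\begin{equation}\label{Freal}
|F(\mathbf z,\boldsymbol\xi)|\le R
\end{equation}
by Lemma~\ref{lem_state}(i). Next, let all $z_t,\xi_t$ be complex numbers of
modulus at most $\kappa$. By Lemma~\ref{lem_contr}, the matrices
$X_l=\Psi_1\cdots\Psi_Lu_l$ satisfy
$\sum_l|X_l|_0^2\le\sum_l|u_l|_L^2\le L^2$. Using Lemma~\ref{lem_state}(ii) with
$s=1/4+\re z_0$ and then~\eqref{param}, we get
\begin{equation}\label{Fcomplex}
|F(\mathbf z,\boldsymbol\xi)|
=\Bigl|\sum_l\tr\bigl(\rho_0^{3/4+z_0}v_l\rho_0^{-1/4-z_0}\cdot
\rho_0^{1/4}X_l\rho_0^{1/4}\bigr)\Bigr|\le L^2\sqrt\lambda\le\lambda R .
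\end{equation}

Let $F_t(\mathbf z)$ be the partial derivative of $F$ in $\xi_t$ at
$\boldsymbol\xi=0$, and assume that all $|z_s|\le\kappa$. Cauchy's inequality
along a suitable complex direction in $\boldsymbol\xi$ gives,
by~\eqref{Fcomplex}, $\sum_t|F_t(\mathbf z)|\le\lambda R/\kappa$. If $\mathbf z$
is purely imaginary, then~\eqref{Freal} and~\eqref{Fcomplex} allow us to apply
Lemma~\ref{lem_markov}(a) to $s\mapsto F(\mathbf z,\kappa s\boldsymbol\xi)/R$ for
any $\boldsymbol\xi\in\{0,1\}^L$. So the sum of $F_t(\mathbf z)$ over any set of
indices $t$ has modulus at most $C\Omega^2R$. Thus, for some $R'=C\Omega^2R$,
$$
\sum_t|F_t(\mathbf z)|\le R'\ \text{ for imaginary }\mathbf z,\qquad
\sum_t|F_t(\mathbf z)|\le\lambda R'\ \text{ for complex }\mathbf z .
$$

Let $F_{t,r}$ be the homogeneous part of degree $r$ in the Taylor series of
$F_t$. For $\mathbf x\in[-1,1]^{L+1}$ apply Lemma~\ref{lem_markov}(b) to the
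$\ell_1^L$-valued function $s\mapsto(F_t(i\kappa s\mathbf x)/R')_{t=1}^L$. We get
$r!\sum_t|F_{t,r}(\mathbf x)|\le2R'(C\Omega)^r$, and then
Lemma~\ref{lem_prefix} gives
$$
r!\sum_t|F_{t,r}(\one_t)|\le2R'(C\Omega)^r\binom{h+r}r .
$$
Finally, by~\eqref{telescope},
$$
F_t(-z\one_t)=\sum_l\tr\bigl(\rho_t^{1-z}v_l\,\rho_t^z\,(U_t-1)u_l\bigr).
$$
The $r$-th derivative of this function at $z=0$ is
$(-1)^rr!\,F_{t,r}(\one_t)$. By~\eqref{Lt}, $g_t$ is a signed sum of four such
functions, and~\eqref{derivatives} follows.

\medskip
\textbf{End of the proof.} Let $1\le j\le\Omega$ be an integer. The $j$-th
derivative of $\lambda^z(g_t(z)-b_t)$ at zero equals
$$
\sum_{r=0}^j\binom jr\Omega^{j-r}g_t^{(r)}(0)-\Omega^jb_t .
$$
By~\eqref{strip} and Cauchy's inequality, its modulus is at most $8L^2(2j)^j$.
We divide by $\Omega^j$, sum over $t$, and use Lemma~\ref{lem_level}
and~\eqref{derivatives}:
\begin{equation}\label{final}
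\frac L{64}\le\sum_t|b_t|\le C^j\binom{h+j}j\,\Omega^2R
+8L^3\Bigl(\frac{2j}\Omega\Bigr)^j .
\end{equation}
Recall that $L=2^h$. Take $j=\lceil\vartheta h\rceil$, where
$\vartheta=\vartheta(\delta)\in(0,1/4)$ is so small that
$C^j\binom{h+j}j\le L^{\delta/2}$ for all large $h$. Then take
$\alpha=3\cdot2^{3/\vartheta}$. By~\eqref{param},
$(2j/\Omega)^j\le(3/\alpha)^{\vartheta h}=L^{-3}$. So for large $N$
inequality~\eqref{final} gives
$$
3\eps\sqrt{n/k}=R\ge cL^{1-\delta/2}\log^{-2}n .
$$
Since $k\ge cL/\log n$, this is~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_W}]
Let $\chi_t$ be the indicator of $[0,t]$, and let $d=d_n(W^1_1,L_q)$.

\textbf{Lower bound.} Take $N=\lceil e^q\rceil$. The functions $\chi_t$ belong to
the closure of $2W^1_1$ in $L_q$. Hence some $n$-dimensional space of functions
contains $f_1,\dots,f_N$ with $\|\chi_{m/N}-f_m\|_{L_q}\le3d$. The integral of
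$\sum_m|\chi_{m/N}-f_m|^q$ is at most $N(3d)^q$. So each interval
$(\frac{j-1}N,\frac jN)$ contains a point $x_j$ at which this sum is at most
$N^2(3d)^q$. We have $\chi_{m/N}(x_j)=T_N(m,j)$, and the matrix $(f_m(x_j))$ has
rank at most $n$. Therefore
$$
d_n(Q^N,\ell_\infty^N)\le3N^{2/q}d\le Cd .
$$
The required bound follows from Theorem~\ref{th_Q}, applied with $\delta/2$ in
place of $\delta$, after increasing $\alpha$ by one. Taking
$n=\lceil q^\alpha\rceil$, we see that $C_q\ge q^{3/2-2\delta}$ for large $q$.

\textbf{Upper bound.} We follow the usual argument with random harmonics
(cf.~\cite{Bel}) and keep track of $q$. Every $f\in W^1_1$ has the form
$f(1)-\int_0^1f'(t)\chi_t\,dt$, and almost everywhere
$$
\chi_t(x)=t+\psi(x)-\psi(x-t),\qquad
\psi(x)=\sum_{m\ge1}\frac{\sin2\pi mx}{\pi m}.
$$
So it is enough to approximate $\psi$ by a combination of
$l=\lfloor(n-1)/2\rfloor$ sines; we may assume that $n\ge3$. Let $\psi_M$ be the
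$M$-th partial sum, where $M=\lceil n^{q/2}\rceil$. The standard bound
$|\psi(x)-\psi_M(x)|\le C\min(1,1/(M|x|))$, $|x|\le1/2$, gives
$\|\psi-\psi_M\|_{L_q}\le CM^{-1/q}\le Cn^{-1/2}$. The coefficients of $\psi_M$
have sum $H\le Cq\log n$. Choose $m_1,\dots,m_l\in\{1,\dots,M\}$ independently,
with probabilities proportional to these coefficients. By symmetrization and
Khintchine's inequality,
$$
\mathsf E\Bigl\|\psi_M-\frac Hl\sum_{j=1}^l\sin2\pi m_jx\Bigr\|_{L_q}
\le CH\sqrt{q/l}\le Cq^{3/2}n^{-1/2}\log n.\qedhere
$$
\end{proof}

\section{Future work}

The main remaining question is whether $\rank_{1/3}T_N=(\log N)^{3+o(1)}$. Our
proof does not reach this case, because the last term in~\eqref{final} is small
only when $\log n$ is a large multiple of $\log\log N$.

We made no attempt to optimize the power of $\log n$. Finding it for
$Q^N$ may be hard: a logarithmic gap is still open for the ordinary
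octahedron~\cite{Alon}. It is natural to ask whether
$d_n(W^1_1,L_q)\ge cq^{3/2}n^{-1/2}\log n$ for every $q\ge3$ and all
sufficiently large $n$. Another question is whether the random projection gives
the right exponent for indicators of boxes in several variables, considered
in~\cite{KMR}.

\end{document}
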